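\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\mathrm{t}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}

\title{A short proof that splitting reactions preserves\\ nondegenerate equilibria and periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Banaji states that, under a rank condition, inserting intermediate complexes into the reactions of a mass action network preserves its capacity for any finite collection of nondegenerate equilibria and periodic orbits, along with their hyperbolicity and linear stability. The known proof rests on Fenichel's theory of slow manifolds. In this paper the full theorem is derived from two scalar differential inequalities, and no invariant manifold is constructed. The inequalities hold for complex initial data, so that Cauchy's estimates turn convergence of trajectories into convergence of the derivatives of the flow. Existence and stability, for both equilibria and periodic orbits, then follow together.
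\end{abstract}

\section{Introduction}

Multistationarity and oscillation are usually hard to establish directly in a large chemical reaction network (CRN). Inheritance results offer a way around this difficulty. They identify enlargements of a network which cannot destroy its capacity for such behaviours, so that it suffices to examine a small subnetwork (\cite{JS,BP,B18,B20}, for example).

One of the most useful enlargements is the insertion of intermediates into reactions. Its effect on equilibria was studied by Feliu and Wiuf \cite{FW} and, for intermediate complexes involving several species, by Banaji and Pantea in Theorem~6 of \cite{BP}. In \cite{B23}, Banaji extended the latter result to periodic orbits. Informally, his theorem says:
\begin{quote}
Nondegenerate equilibria and periodic orbits survive when reactions are made to pass through short-lived intermediate complexes, provided the parts of these complexes involving new species are linearly independent.
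\end{quote}

The proof in \cite{B23} brings the enlarged network into slow--fast form and then appeals to Theorems~12.1, 12.2, 13.1 and 13.2 of Fenichel \cite{Fen}, which depend on the construction of smooth invariant manifolds. Later work on the inheritance of bifurcations \cite{BBH} relies on the same theory. Taking a more direct approach, Cappelletti and Wiuf \cite{CW} showed that eliminating short-lived intermediate species changes trajectories only slightly on compact time intervals. To control Floquet multipliers, however, we also need the derivatives of the flow.

The observation behind this paper is that closeness of trajectories \emph{is} enough, provided we prove it for complex initial data and a complex period. The enlarged network has explicit coordinates in which the proof is the same over $\C$ as over $\R$. As mass action kinetics is analytic, the derivatives of the flow then converge automatically. We need no slow manifold, no estimates on the variational equation, and no theorem of singular perturbation theory.

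Several ingredients are borrowed. The rate constants and, up to a linear map, the first change of coordinates are those of \cite{B23}, which builds on \cite{BP,B20}. The second change of coordinates makes explicit the observation in \cite{B23} that the fast Jacobian matrix is similar to a negative definite one. The differential inequalities are those of the usual proof of Tikhonov's theorem (see Section~4.1 of \cite{Ber}), and Cauchy's estimates are a familiar tool for analytic slow--fast systems \cite{Nei,KW}. The persistence of periodic orbits under singular perturbation predates \cite{Fen}, and goes back to Friedrichs and Wasow \cite{FrW}, Flatto and Levinson \cite{FL}, and Anosov \cite{Ano}. Our contribution is the short route to the theorem, and no result from any of these works is assumed in the proof.

\section{Statement of the main result}

We follow the terminology of \cite{B23}. A \emph{complex} on species $\mathrm{X}=\mathrm{X}_1,\ldots,\mathrm{X}_n$ is a formal sum $a\cdot\mathrm{X}=\sum_j a_j\mathrm{X}_j$ with nonnegative real coefficients, and a CRN is a finite list of irreversible reactions $a\cdot\mathrm{X}\to b\cdot\mathrm{X}$. Such a reaction has \emph{reaction vector} $b-a$. With \emph{mass action kinetics} its rate is $\kappa x^a=\kappa\prod_j x_j^{a_j}$, where $x$ is the vector of concentrations and $\kappa>0$ is a \emph{rate constant}. Collecting the reaction vectors as the columns of a matrix $\Gamma$, and the rates in a vector $v(x)$, we obtain the system
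\[
\dot x=f(x):=\Gamma v(x),
\]
which is real analytic on the positive orthant $\R^n_+$. Subsets of $\R^n_+$ are called \emph{positive}. A CRN \emph{admits} a behaviour if some rate constants give rise to it.

Each trajectory stays in a coset of the \emph{stoichiometric subspace} $\im\Gamma$, and the nonnegative parts of these cosets are the \emph{stoichiometric classes}. Eigenvalues and Floquet multipliers always refer to the system restricted to a class, and are counted with algebraic multiplicity. An equilibrium is \emph{nondegenerate} if no eigenvalue is zero, \emph{hyperbolic} if none is on the imaginary axis, and \emph{linearly stable} if all have negative real part. For a periodic orbit we discard one trivial multiplier $1$. The orbit is \emph{nondegenerate} if no remaining multiplier equals $1$, \emph{hyperbolic} if none has modulus $1$, and \emph{linearly stable} if all have modulus less than $1$.

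\begin{thm}[Theorem~1 in \cite{B23}]
\label{mainthm}
Let $\mathcal{R}$ be a mass action CRN on species $\mathrm{X}$, and let $\mathrm{Y}$ be a list of $m+k$ new species, where $m\geq1$ and $k\geq0$. Form $\mathcal{R}'$ by replacing $m$ reactions $a_i\cdot\mathrm{X}\to b_i\cdot\mathrm{X}$ of $\mathcal{R}$ with chains
\[
a_i\cdot\mathrm{X}\to c_i\cdot\mathrm{X}+\beta_i\cdot\mathrm{Y}\to b_i\cdot\mathrm{X}\qquad(i=1,\ldots,m),
\]
where the vectors $c_i$ and $\beta_i$ are nonnegative and $\beta:=(\beta_1|\cdots|\beta_m)$ has rank $m$.

Suppose that, for some rate constants, one stoichiometric class of $\mathcal{R}$ contains $r_1$ equilibria and $r_2$ periodic orbits $(0\leq r_1,r_2<\infty)$, all positive and nondegenerate. Denote them by $\mathcal{O}_1,\ldots,\mathcal{O}_{r_1+r_2}$. Then there are mass action rate constants for which one stoichiometric class of $\mathcal{R}'$ contains $r_1$ corresponding equilibria and $r_2$ corresponding periodic orbits $\mathcal{O}'_1,\ldots,\mathcal{O}'_{r_1+r_2}$, all distinct, positive and nondegenerate, with $\mathcal{O}'_i$ hyperbolic (resp., linearly stable) whenever $\mathcal{O}_i$ is.
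\end{thm}

\begin{remark}[Repeated and trivial reactions]
The $m$ reactions need not be distinct: a reaction which is to be split several times is first written as several copies, with its rate constant shared amongst them. The case $a_i=b_i$ is also allowed.
\end{remark}

\begin{remark}[Other kinetics]
\label{remkin}
It is noted in \cite{B23} that the original rates $v$ may be arbitrary positive $C^2$ functions on $\R^n_+$. The proof below applies unchanged if they are positive and analytic. The few extra lines needed for $C^2$ rates are in Appendix~\ref{appkin}, which plays no part in the proof of Theorem~\ref{mainthm}.
\end{remark}

\section{Proof of Theorem~\ref{mainthm}}

We write $|\cdot|$ for the Euclidean norm of a real or complex vector, and $\xi^*$ for the conjugate transpose of $\xi$. Logarithms are taken entrywise, and all limits are as $\eps\to0+$. Apart from Gronwall's inequality and the continuity of eigenvalues, we use three textbook facts.
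\begin{enumerate}
\item[F1.] If the right hand side of an ODE is holomorphic in the state and parameters, then the solution at a fixed real time is holomorphic in the initial state and parameters, wherever it exists (Chapter~1 of \cite{CL}).
\item[F2.] If holomorphic maps converge uniformly on an open subset of $\C^N$ then, by Cauchy's estimates, their derivatives converge uniformly on its compact subsets (Section~2.2 of \cite{Hor}).
\item[F3.] If $\Psi_\eps\to\Psi_0$ in $C^1$ near a zero $\xi_0$ of $\Psi_0$, and $A:=D\Psi_0(\xi_0)$ is invertible, then for small $\eps$ the maps $\Psi_\eps$ have zeros $\xi_\eps\to\xi_0$. (Indeed, $\xi\mapsto\xi-A^{-1}\Psi_\eps(\xi)$ is a contraction of any small closed ball about $\xi_0$, once $\eps$ is small enough.)
\end{enumerate}

\subsection{Rate constants and coordinates}

Order the reactions so that those to be split come first, and order the new species so that the top $m\times m$ block $B=(B_1|\cdots|B_m)$ of $\beta$ is invertible. The unsplit reactions, and the first reaction of each chain, keep the given rate constants. The second reaction of the $i$th chain receives the rate constant $\ell_i:=\eps^{-(B_{1i}+\cdots+B_{mi})}$, where $\eps>0$. If $\alpha$ is the matrix with columns $c_i-b_i$, then $\mathcal{R}'$ evolves according to
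\begin{equation}
\label{eqxy}
\dot x=f(x)+\alpha q,\qquad \dot y=\beta q,\qquad\text{where}\quad q_i:=v_i(x)-\ell_i\,x^{c_i}y^{\beta_i}\quad(i=1,\ldots,m).
\end{equation}

Let $S$ be the coset of $\im\Gamma$ containing the $\mathcal{O}_i$, let $S_+:=S\cap\R^n_+$, and let $\bar y$ be the vector of $m$ zeros followed by $k$ ones. The reaction vectors of the $i$th chain span the same space as $(b_i-a_i,0)$ and $(c_i-b_i,\beta_i)$. Since $\beta$ is injective,
\[
x=z+\eps\alpha w,\qquad y=\bar y+\eps\beta w
\]
therefore defines affine coordinates $(z,w)\in S\times\R^m$ on a coset $S'$ of the stoichiometric subspace of $\mathcal{R}'$. This coset does not depend on $\eps$. On it, \eqref{eqxy} becomes
\begin{equation}
\label{eqzw}
\dot z=f(z+\eps\alpha w),\qquad \eps\dot w=q,\qquad q_i=v_i(x)-x^{c_i}(Bw)^{B_i}\prod_{j>m}y_j^{\beta_{ji}}.
\end{equation}
We work on the open set of $(z,w,\eps)\in S_+\times\R^m\times\R$ where $x$, $Bw$ and $y_{m+1},\ldots,y_{m+k}$ are positive. There the right hand sides in \eqref{eqzw} are analytic, and points with $\eps>0$ represent positive states of $\mathcal{R}'$.

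At $\eps=0$ we have $q_i=v_i(z)-z^{c_i}(Bw)^{B_i}$. So $q$ vanishes at $w=h(z)$, where $h$ is the analytic function on $S_+$ defined by
\[
B^\tp\log\big(Bh(z)\big)=\big(\log(v_i(z)/z^{c_i})\big)_{i=1}^m .
\]
At this point $D_wq=-Q^2H$, where
\[
Q(z):=\diag\big(\sqrt{v_1(z)},\ldots,\sqrt{v_m(z)}\big)\qquad\text{and}\qquad H(z):=B^\tp\diag\big(Bh(z)\big)^{-1}B
\]
are symmetric and positive definite. We now replace $w$ with $u:=Q(z)^{-1}(w-h(z))$. As $\eps\dot u=Q^{-1}q+\eps(D_zu)\dot z$, the system takes the form
\begin{equation}
\label{eqzu}
\dot z=F(z,u,\eps),\qquad \eps\dot u=G(z,u,\eps),
\end{equation}
where $F$ and $G$ are analytic near $S_+\times\{0\}\times\{0\}$,
\begin{equation}
\label{eqprops}
F(z,u,0)=f(z),\qquad G(z,0,0)=0,
\end{equation}
and $D_uG(z,0,0)=-QHQ$ is symmetric and negative definite.

\subsection{Convergence of the flow}

Identify $S$ affinely with $\R^d$. Let $\phi(t,z)$ be the local flow of $f$ on $S_+$, and let $\Phi_\eps(t,z,u)$ be that of \eqref{eqzu}.

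\begin{lemma}
\label{lemflow}
Let $p\in S_+$ and $T>0$ be such that $\phi(T,p)$ is defined.
\begin{enumerate}
\item[(i)] On a fixed neighbourhood of $(T,p,0)$, the maps $\Phi_\eps$ are defined for all small $\eps>0$, and converge in $C^1$ to $\Phi_0(t,z,u):=(\phi(t,z),0)$.
\item[(ii)] If $T_\eps\to T$ and $p_\eps\to(p,0)$, then $\Phi_\eps(sT_\eps,p_\eps)\to(\phi(sT,p),0)$ uniformly in $s\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma:=\phi([0,T],p)$. The functions $F$ and $G$, and the identities \eqref{eqprops}, extend holomorphically to a complex neighbourhood of the compact set $\gamma\times\{0\}\times\{0\}$. Define
\[
K:=\{(\tau,z,u)\in\C\times\C^d\times\C^m\colon\ |\tau-T|\leq\rho,\ \ \mathrm{dist}(z,\gamma)\leq\rho,\ \ |u|\leq\rho\}.
\]
The matrix $TD_uG(z,0,0)$ is real, symmetric and negative definite for $z\in\gamma$. By continuity and compactness, we can fix $\rho,\lambda>0$ so small that
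\begin{equation}
\label{eqneg}
\re\big(\xi^*\,\tau D_uG(z,u,0)\,\xi\big)\leq-\lambda|\xi|^2\qquad\text{for all }(\tau,z,u)\in K,\ \xi\in\C^m .
\end{equation}
Uniformly on $K$ we have, by \eqref{eqprops},
\begin{equation}
\label{eqexp}
F(z,u,\eps)=f(z)+O(\eps),\qquad G(z,u,\eps)=\int_0^1D_uG(z,\sigma u,0)\,u\,\mathrm{d}\sigma+O(\eps).
\end{equation}

Given complex data $(\tau,z_0,u_0)$, consider the equations
\[
z'=\tau F(z,u,\eps),\qquad \eps u'=\tau G(z,u,\eps),\qquad \zeta'=\tau f(\zeta)
\]
in real time $s\in[0,1]$, with $z(0)=\zeta(0)=z_0$ and $u(0)=u_0$. We restrict the data to an open complex ball $\mathcal{N}$ about $(T,p,0)$ of radius at most $\rho/2$, so small that $\zeta$ exists on $[0,1]$ and stays within $\rho/2$ of $\gamma$. For as long as
\begin{equation}
\label{eqtube}
|z-\zeta|\leq\rho/2\qquad\text{and}\qquad|u|\leq\rho,
\end{equation}
the segment from $(\tau,\zeta,u)$ to $(\tau,z,u)$ lies in $K$. So \eqref{eqneg} and \eqref{eqexp} give
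\[
|(z-\zeta)'|\leq C|z-\zeta|+C\eps,\qquad \eps\big(|u|^2\big)'=2\re(u^*\tau G)\leq-2\lambda|u|^2+2C\eps,
\]
with $C$ independent of the data and of small $\eps$. By Gronwall's inequality,
\begin{equation}
\label{eqest}
|z(s)-\zeta(s)|\leq e^{C}\eps,\qquad |u(s)|^2\leq e^{-2\lambda s/\eps}|u_0|^2+C\eps/\lambda .
\end{equation}
For small $\eps$ these bounds keep both inequalities in \eqref{eqtube} strict. Hence the solution exists, and satisfies \eqref{eqest}, on all of $[0,1]$.

The maps $(\tau,z_0,u_0)\mapsto(z(1),u(1))$ are holomorphic on $\mathcal{N}$ by F1, and converge uniformly to $(\zeta(1),0)$ by \eqref{eqest}. By F2, they converge in $C^1$ on a smaller ball. For real data, $(z(s),u(s))=\Phi_\eps(s\tau,z_0,u_0)$ and $\zeta(s)=\phi(s\tau,z_0)$. This proves (i), and (ii) follows from \eqref{eqest} and the continuity of $\phi$.
\end{proof}

\subsection{Equilibria and periodic orbits}

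Let $\mathcal{O}$ be one of the $\mathcal{O}_i$, and let $p\in\mathcal{O}$. If $\mathcal{O}$ is a periodic orbit, let $T$ be its least period. If it is an equilibrium, with Jacobian matrix $J$ on $S$, take any $T>0$ with $T\|J\|<2\pi$. Set
\[
M:=D_z\phi(T,p),\qquad \Psi_\eps(t,z,u):=\Phi_\eps(t,z,u)-(z,u).
\]
By Lemma~\ref{lemflow}(i), $\Psi_\eps\to\Psi_0$ in $C^1$ near the zero $(T,p,0)$ of $\Psi_0$, at which
\[
D\Psi_0=\begin{pmatrix}f(p)&M-I&0\\0&0&-I\end{pmatrix}.
\]
One affine constraint makes this derivative invertible:
\begin{itemize}
\item For an equilibrium, we fix $t=T$. As $J$ is nonsingular and $T\|J\|<2\pi$, the matrix $M-I=e^{TJ}-I$ is invertible.
\item For a periodic orbit, we require $z\in p+E$, where $E:=\im(M-I)$. As $1$ is a simple eigenvalue of $M$ with eigenvector $f(p)$, we have $\R^d=\R f(p)\oplus E$, and $M-I$ maps $E$ bijectively to itself.
\end{itemize}
In either case F3 provides $T_\eps\to T$ and $p_\eps\to(p,0)$ with $\Phi_\eps(T_\eps,p_\eps)=p_\eps$. By Lemma~\ref{lemflow}, the orbit $\mathcal{O}_\eps$ of $p_\eps$ converges to $\mathcal{O}\times\{0\}$ in Hausdorff distance, and
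\begin{equation}
\label{eqmon}
M_\eps:=D_{(z,u)}\Phi_\eps(T_\eps,p_\eps)\ \longrightarrow\ \begin{pmatrix}M&0\\0&0\end{pmatrix}.
\end{equation}
Thus $d$ eigenvalues of $M_\eps$ tend to those of $M$, and the other $m$ tend to $0$. From here on $\eps$ is sufficiently small.

\emph{Equilibria.} The vector field of \eqref{eqzu} at $p_\eps$ is fixed by $M_\eps$. Since $1$ is not an eigenvalue of $M_\eps$, this vector is zero, and $p_\eps$ is an equilibrium. Its Jacobian matrix $J_\eps$ satisfies $e^{TJ_\eps}=M_\eps$, and so is nonsingular. If $p$ is hyperbolic (resp., linearly stable), then the eigenvalues of $M$, and hence those of $M_\eps$, lie off (resp., inside) the unit circle. So $p_\eps$ is hyperbolic (resp., linearly stable).

\emph{Periodic orbits.} The solution through $p_\eps$ is nonconstant with least period $T_\eps$. Otherwise, along a sequence $\eps\to0$, it would have a period in $[T_\eps/3,T_\eps/2]$, and by Lemma~\ref{lemflow}(ii) $\mathcal{O}$ would have a period in $[T/3,T/2]$. The eigenvalues of $M_\eps$ are therefore the Floquet multipliers of $\mathcal{O}_\eps$. Exactly one of them tends to $1$, and this must be the trivial multiplier. The others tend to $0$ or to the nontrivial multipliers of $\mathcal{O}$. So $\mathcal{O}_\eps$ is nondegenerate, and is hyperbolic (resp., linearly stable) if $\mathcal{O}$ is.

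Finally, the rate constants, the coset $S'$ and the coordinates $(z,u)$ were the same for all of the finitely many $\mathcal{O}_i$, so a single small $\eps$ serves for them all. The resulting limit sets are distinct because the $\mathcal{O}_i$ are compact and disjoint. They lie in the domain of \eqref{eqzu}, which is mapped diffeomorphically onto a positive open subset of $S'$ by the return to the coordinates $(x,y)$. As this preserves eigenvalues and multipliers, their images are the required $\mathcal{O}'_i$. \hfill$\square$

\subsection{Illustrating the coordinates used in the proof}

The following network, taken from \cite{BB} and discussed in Section~4.2 of \cite{B23}, admits a linearly stable equilibrium coexisting with two nondegenerate periodic orbits, one of which is linearly stable:
\[
\mathrm{X}_1+\mathrm{X}_2\xrightarrow{\kappa_1}2\mathrm{X}_2,\qquad \mathrm{X}_2\xrightarrow{\kappa_2}2\mathrm{X}_3,\qquad 0\xrightarrow{\kappa_3}\mathrm{X}_1,\qquad \mathrm{X}_1+\mathrm{X}_3\xrightarrow{\kappa_4}0 .
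\]
We split the first two reactions using complexes which share a new species:
\[
\mathrm{X}_1+\mathrm{X}_2\xrightarrow{\kappa_1}\mathrm{Y}_1\xrightarrow{\eps^{-1}}2\mathrm{X}_2,\qquad
\mathrm{X}_2\xrightarrow{\kappa_2}\mathrm{Y}_1+\mathrm{Y}_2\xrightarrow{\eps^{-2}}2\mathrm{X}_3 .
\]
Here $x=(z_1,\,z_2-2\eps w_1,\,z_3-2\eps w_2)$ and $y=\eps(w_1+w_2,\,w_2)$, so that
\[
q_1=v_1-(w_1+w_2),\qquad q_2=v_2-(w_1+w_2)w_2,
\]
with $v_1=\kappa_1x_1x_2$ and $v_2=\kappa_2x_2$. Setting $\eps=0$ and $\theta:=v_2/v_1$, we find $h=(v_1-\theta,\,\theta)$, and at $w=h$,
\[
D_wq=-\begin{pmatrix}1&1\\ \theta&\theta+v_1\end{pmatrix},\qquad
D_uG=-\begin{pmatrix}1&\sqrt\theta\\ \sqrt\theta&\theta+v_1\end{pmatrix}.
\]
This shows why the scaling by $Q$ is used. The quadratic form of the first matrix is indefinite wherever $4v_1<(1-\theta)^2$, so the fast dynamics may increase $|w-h|$. The second matrix is always negative definite, which is what \eqref{eqneg} requires. By the proof above, all three limit sets survive for every sufficiently small $\eps>0$.

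\section{Conclusions and extensions}

We have obtained every claim in Theorem~\ref{mainthm} from the pair of bounds \eqref{eqest}. Once these are known for complex data, the limit sets are found by a finite dimensional contraction, and their stability is read off from \eqref{eqmon}.

The network entered the argument only through \eqref{eqprops} and the negative definiteness of $D_uG(z,0,0)$. The same proof therefore applies to any enlargement leading to an analytic system \eqref{eqzu} with these properties. Moreover, F2 gives convergence of the derivatives of every order in Lemma~\ref{lemflow}(i). This may be of use in extending the results of \cite{BBH} to bifurcations of periodic orbits, a question we have not pursued.

\appendix

\section{Rate functions which are not analytic}
\label{appkin}

We justify Remark~\ref{remkin}. Let $v$ be positive and $C^2$, with the first reaction of each chain keeping its original rate and the second having mass action kinetics. Then $F$ and $G$ are $C^1$, which suffices to derive \eqref{eqest} for real data. Only the appeal to F1 and F2 must be replaced.

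Let $(Z,U)$ be the derivative of $(z(s),u(s))$ with respect to one scalar component of $(\tau,z_0,u_0)$. Put $\delta=1$ if this component is $\tau$, and $\delta=0$ otherwise. Then
\[
Z'=\tau D_zF\,Z+\tau D_uF\,U+\delta F,\qquad \eps U'=\tau D_uG\,U+P,\qquad P:=\tau D_zG\,Z+\delta G .
\]
For small $\eps$, \eqref{eqneg} holds for $D_uG(z,u,\eps)$ with $\lambda/2$ in place of $\lambda$. Hence
\begin{equation}
\label{eqU}
|U(s)|\leq e^{-\lambda(s-s_0)/(2\eps)}|U(s_0)|+\frac{2}{\lambda}\max_{[s_0,s]}|P|\qquad(0\leq s_0\leq s\leq1).
\end{equation}
Taking $s_0=0$ bounds $|U(s)|$ by a constant multiple of $1+\max_{[0,s]}|Z|$. Gronwall's inequality then bounds $Z$, and so $U$, uniformly in $\eps$ and the data.

By \eqref{eqprops} and \eqref{eqest}, we have $D_uF\to0$, $D_zF\to Df(\zeta)$ and $F\to f(\zeta)$ uniformly along solutions. By Gronwall's inequality again, $Z$ converges uniformly to the corresponding derivative of $\zeta$. On $[1/2,1]$ we also have $u\to0$, so that $G$, $D_zG$ and hence $P$ tend uniformly to $0$ there. Now \eqref{eqU} with $s_0=1/2$ gives $U(1)\to0$ uniformly in the data. This proves Lemma~\ref{lemflow}(i), and the rest of the proof is unchanged.

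\end{document}
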